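\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hIS}{\widehat{IS}}
\newcommand{\dIS}{IS^{\mathrm{dis}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Mod}{\mathrm{Mod}^{\pm}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\begin{center}
\large\bfseries Contractibility and fixed points for complexes of
incompressible spanning surfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the complex of incompressible Seifert surfaces of every
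non-split link is contractible, as are all its truncations by Euler
characteristic. This holds both for Kakimizu's definition of the complex and for
that of Przytycki and Schultens. A group of mapping classes has a fixed point in
one of these complexes exactly when its orbits are bounded, and its fixed-point
set is then contractible. We obtain these results from a theorem about
incompressible surfaces in a primitive homology class of a $3$--manifold.
\end{abstract}

\section{Introduction}

Let $L\subset S^3$ be a non-split oriented link other than the unknot, with
exterior $E(L)$. Kakimizu \cite{K} attached to $L$ a simplicial complex $IS(L)$.
Its vertices are the isotopy classes of incompressible Seifert surfaces, which may
be disconnected but have no closed components. Its simplices are the sets of
classes with pairwise disjoint representatives. The surfaces of minimal genus,
meaning maximal Euler characteristic, span a subcomplex $MS(L)$. Przytycki and
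Schultens \cite{PS} work with a complex $MS(E(L))$ which has the same vertices as
$MS(L)$, but can have fewer edges when the surfaces are disconnected.

We use their general setting. Throughout, $E$ is a compact connected orientable
$3$--manifold which is irreducible and $\partial$--irreducible, and
$\gamma\subset\partial E$ is an oriented multicurve separating no component of
$\partial E$. We fix a primitive class $\alpha\in H_2(E,\partial E;\Z)$ with
$\partial\alpha=[\gamma]$. (Primitivity is automatic if $\gamma\neq\emptyset$.) A
\emph{spanning surface} is a properly embedded oriented surface in the class
$\alpha$ with boundary isotopic to $\gamma$. For $E=E(L)$ we take the class and
the boundary of a Seifert surface.

Let $p\colon\tE\to E$ be the infinite cyclic cover determined by $\alpha$. A
\emph{height function} of a spanning surface $S$ is a locally constant function
$f\colon\tE\setminus p^{-1}(S)\to\Z$ which increases by $1$ across $p^{-1}(S)$ in
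the positive direction. It is unique up to a constant, and $f\circ\tau=f+1$ for a
generator $\tau$ of the deck group. If $S,R$ have height functions $f,g$, we put
$$d(S,R)=\max(f-g)-\min(f-g).$$
Minimising over representatives gives the \emph{Kakimizu distance} between isotopy
classes. A component of $E\setminus S$ is a \emph{sink} (a \emph{source}) if it is
adjacent to $S$ only from the positive (negative) side. We call $S$ \emph{reduced}
if it has no sinks and no sources. If $S$ has no closed components, then
$E\setminus S$ is connected, so $S$ is reduced. We consider three complexes.
\begin{itemize}
\item $\hIS$ is the flag complex on the isotopy classes of reduced incompressible
spanning surfaces, with an edge for each pair at Kakimizu distance $1$.
\item $IS$ is the full subcomplex of $\hIS$ on the surfaces without closed
components.
\item $\dIS$ has the same vertices as $IS$, and a simplex for each finite set of
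classes with pairwise disjoint representatives.
\end{itemize}
Put $c(S)=-\chi(S)$, and let $\ell_0$ be the minimum of $c$ on the vertices of
$\hIS$. For $\ell_0\leq\ell\leq\infty$, a subscript $\ell$ denotes the full
subcomplex on the vertices with $c\leq\ell$. We study $IS$ and $\dIS$ under the
following hypothesis, which all link exteriors satisfy:
\begin{equation}\tag{$*$}
\text{every closed connected orientable surface in $E$ separates.}
\end{equation}
Without some such hypothesis closed components have to be allowed, see
Remark~\ref{rem:example}. For $E=E(L)$ we have $\dIS=IS(L)$,
$\dIS_{\ell_0}=MS(L)$ and $IS_{\ell_0}=MS(E(L))$.

Here is what was known. Connectedness results are due to Scharlemann--Thompson
\cite{ST} and Kakimizu \cite{K}, and for the truncations, in the case of knots, to
Chen--Shen \cite{CS}. Schultens \cite{S} proved that $MS(L)$ is simply connected
for knots. Przytycki and Schultens \cite{PS} proved that their minimal genus
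complex is contractible, that finite groups of mapping classes have fixed points
in it, and that non-empty fixed-point sets are contractible. They asked whether
both contractibility statements extend to incompressible surfaces. Recently Pan,
You, Zhou and Chen \cite{PYZC} proved that $IS(L)$ and its truncations are
contractible when $L$ is a knot. They also proved that $IS(L)$ is contractible
under a condition on linking numbers which forces all Seifert surfaces to be
connected. They list as open the case of general links, the equivariant version,
and the case of other Haken manifolds. We treat all three.

\begin{theorem}\label{thm:contractible}
Let $\ell_0\leq\ell\leq\infty$. Then $\hIS_\ell$ is contractible. If $(*)$ holds,
then $IS_\ell$ and $\dIS_\ell$ are contractible as well.
\end{theorem}

\begin{cor}
For every non-split link $L$, the complexes $IS(L)$ and $MS(L)$ are contractible.
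\end{cor}

The assertion about $MS(L)$ is Kakimizu's conjecture (see
\cite[Conjecture~0.2]{Sa}) with its original definition of the complex. It was
proved in \cite{PS} for the links with $MS(L)=MS(E(L))$.

Let $\Mod$ be the group of isotopy classes of homeomorphisms of $E$, not
necessarily preserving orientation, which take $(\alpha,\gamma)$ to
$\pm(\alpha,\gamma)$ up to isotopy. It acts on all our complexes; if the sign is
negative, we reverse the orientation of the image surface. A subgroup of $\Mod$ is
\emph{bounded} if one (hence each) of its vertex orbits in $\hIS$ has finite
diameter in the Kakimizu distance. In the following statements $K$ is any of the
complexes which Theorem~\ref{thm:contractible} asserts to be contractible.

\begin{theorem}\label{thm:fixed}
A subgroup of $\Mod$ fixes a point of $K$ if and only if it is bounded.
\end{theorem}

In particular the answer does not depend on $K$, and this gives symmetric
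surfaces.

\begin{cor}
Let $E=E(L)$ and let $G\leq\Mod$ be bounded. For instance, $G$ may be finite, or
it may preserve the class of an incompressible Seifert surface of any genus. Then
there is a non-empty finite family of disjoint minimal genus Seifert surfaces
whose isotopy classes are permuted by $G$.
\end{cor}

Theorem~\ref{thm:contractible} is the case of the trivial group, and
Theorem~\ref{thm:fixed} is a consequence, of our main result.

\begin{theorem}\label{thm:main}
Let $G$ be any subgroup of $\Mod$. If $G$ is bounded, then $\Fix_G(K)$ is
non-empty and contractible. Otherwise it is empty.
\end{theorem}

\begin{cor}
Each $K$ is a classifying space for $\Mod$ with respect to the family of bounded
subgroups. Hence all inclusions between these complexes are equivariant homotopy
equivalences.
\end{cor}

\textbf{Outline of the idea.} The obstacle identified in \cite{PS} is that
Kakimizu's projection of one incompressible surface towards another involves
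compressions, so that its isotopy class might depend on choices. We show that the
outcome of cutting, pasting and compressing in $\tE$ is a greatest lower bound in
a partial order, and hence is canonical. Moreover, $c$ is submodular on the
resulting lattice, so projecting towards a surface of minimal genus does not
increase $c$. This lets us collapse suitable bounded invariant subcomplexes
equivariantly to a point.

The lattice contains surfaces with closed components even when $E$ is a link
exterior. To reach $IS$ and $\dIS$ we regard points of the complexes as surfaces
with real weights, and erase the closed components.

The idea that incompressible surfaces separating two ends form a lattice is not
ours. It appears, for closed surfaces, in the work of Pardon
\cite[Section~2]{P1}, who credits Agol and points out the relation with the
Kakimizu complex; see also \cite[Section~3]{P2}. We need a version for
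disconnected surfaces with boundary, together with the inequality for $c$, and we
give a full proof. Haettel \cite[Section~9.7]{Hae} has used the order on minimal
genus surfaces to study the geometry of their complex. Our collapsing argument
develops \cite[Section~8]{PS}, which in turn draws on Polat \cite{Pol}; see also
\cite{HOP}. In the minimal genus case, the fact that a bounded orbit suffices for
a fixed point is implicit in that section of \cite{PS}. Real weights are used as
in Hatcher's work on cycle complexes \cite{Hat}.

\medskip
\textbf{Remaining questions.} We do not describe the bounded subgroups in terms of
the characteristic submanifold of $E$. Nor do we decide whether a subgroup is
bounded whenever all its cyclic subgroups are.

\medskip
\textbf{Organisation of the article.} Section~\ref{sec:essential} recalls the
results on surfaces that we use. In Section~\ref{sec:cuts} we introduce cuts, and
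in Section~\ref{sec:lattice} we prove that they form a lattice. In
Section~\ref{sec:spanning} we recover $\hIS$ from this lattice. We study the
projection in Section~\ref{sec:projection}. Theorem~\ref{thm:main} is proved for
$\hIS_\ell$ in Section~\ref{sec:fixed}, and for the other complexes in
Section~\ref{sec:closed}.

\section{Essential surfaces}\label{sec:essential}

Surfaces in $3$--manifolds are compact, orientable and properly embedded. A
surface is \emph{incompressible} if its components are $\pi_1$--injective and are
not spheres. It is \emph{essential} if it is also $\partial$--incompressible and
no component is a disc or a $\partial$--parallel annulus. We use the following
standard consequences of Waldhausen's work
\cite[Propositions~3.1 and~5.4, Corollary~5.5]{W}; see also
\cite[Proposition~4.8]{Sa} and \cite[Section~4]{B}.

\begin{theorem}\label{thm:W}
Let $F,F'$ be connected essential surfaces in an orientable, irreducible,
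$\partial$--irreducible $3$--manifold.
\begin{enumerate}[(a)]
\item If $F$ and $F'$ are properly homotopic, then they are isotopic.
\item If $F$ and $F'$ are disjoint and isotopic, then they cobound a product
$F\times I$. A connected essential surface lying in this product and disjoint from
$F\cup F'$ is parallel to $F$.
\item Let $H$ be a locally finite union of disjoint essential surfaces. If $F$ and
$F'$ are isotopic, disjoint from $H$, and not isotopic to a component of $H$, then
they are isotopic in the complement of $H$.
\item Two finite systems of disjoint, pairwise non-isotopic, connected essential
surfaces which are isotopic component by component are ambient isotopic.
\end{enumerate}
\end{theorem}

For (c) one pushes $F$ across product regions between $F$ and $F'$. A component of
$H$ meeting such a region would lie inside it and be parallel to $F$. Part (d)
follows from (c) by induction.

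We also need the piecewise linear version of the least area theory of
Freedman--Hass--Scott \cite{FHS}. A proper map of a connected surface, other than
a sphere or a disc, is \emph{essential} if it is $\pi_1$--injective and sends
essential arcs to essential arcs. It has \emph{least area} if it minimises PL area
in its proper homotopy class.

\begin{theorem}[{Jaco--Rubinstein \cite[Theorems~5--7]{JR}}]\label{thm:JR}
Let $M$ be a compact, orientable, irreducible, $\partial$--irreducible
triangulated $3$--manifold.
\begin{enumerate}[(a)]
\item Each essential map is properly homotopic to a least area map.
\item If a least area map is properly homotopic to an essential embedding which
does not bound a twisted $I$--bundle, then it is an embedding.
\item Two least area embeddings which are properly homotopic to disjoint essential
embeddings have disjoint or equal images.
\end{enumerate}
\end{theorem}

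A lift of a least area map to a cover has least area, since homotopies project.

\medskip
Our surfaces need not be $\partial$--incompressible if $\gamma$ meets a boundary
component of higher genus. We deal with this by doubling. Let $N\subset\partial E$
consist of the torus components which meet $\gamma$ and of annular neighbourhoods
of the other curves of $\gamma$. Let $\Sigma$ be the closure of the complement of
$N$ in the components of $\partial E$ meeting $\gamma$. If $\Sigma=\emptyset$, as
it is for links, put $E'=E$. Otherwise let $E'$ be the double of $E$ along
$\Sigma$. Let $\tE'\supset\tE$ be the cover induced by the folding map $E'\to E$.

The manifold $E'$ is irreducible and $\partial$--irreducible, and $N$ lies in
torus components of $\partial E'$. The components of $\Sigma$ are essential and
pairwise non-isotopic in $E'$. None of them bounds a twisted $I$--bundle, since
otherwise $E$ would be a handlebody.

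We always keep the boundaries of spanning surfaces in $\inter N$, and similarly in
$\tE$. This costs nothing: in a surface of higher genus, a homotopy between two
core curves of an essential annulus can be deformed into the annulus. Consider an
incompressible surface in $E$ or $\tE$ whose boundary curves are essential and lie
in (or over) $\inter N$, at most one for each component of $N$. It contains no
$\partial$--parallel annulus and its boundary lies on tori or annuli of the
double, so it is essential in the double. None of its components is isotopic to a
component of $\Sigma$, or to a lift of one, because the latter has two boundary
curves for some component of $N$. Adding $\Sigma$ or its preimage to $H$ in
Theorem~\ref{thm:W}(c), we see that such surfaces are isotopic in $E$ or $\tE$ if
and only if they are isotopic in the double. Hence Theorem~\ref{thm:W} holds for
them in $E$ and in $\tE$.

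\section{Cuts}\label{sec:cuts}

The manifold $\tE$ is irreducible and has two ends. We call the end towards which
$\tau$ translates the \emph{upper} one. If a component $T$ of $\partial E$ meets
$\gamma$, then $p^{-1}(T)$ is a bi-infinite chain of copies of the connected
surface $T\setminus\gamma$. The curves between two consecutive copies form a
\emph{level}. Interiors of subsets of $\tE$ are taken in the topology of $\tE$.

\begin{defin}
A \emph{rough cut} is a surface $A\subset\tE$ satisfying the following.
\begin{enumerate}[(i)]
\item $A$ is the common frontier of submanifolds $A^-,A^+$ with
$A^-\cup A^+=\tE$ and $A^-\cap A^+=A$, which contain neighbourhoods of the lower
and the upper end, respectively.
\item $\partial A$ is isotopic to a union of levels, one for each component of
$\partial E$ meeting $\gamma$.
\end{enumerate}
It is a \emph{cut} if it is incompressible and both $A^-$ and $A^+$ are connected.
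A \emph{piece} is a component of a cut. We put $c(A)=-\chi(A)$.
\end{defin}

Suppose that $A^-$ and $A^+$ are connected. Then for each component $F$ of $A$
there is a proper line from the lower end to the upper end which crosses $A$
exactly once, at a point of $F$. Consequently $F$ bounds no compact region, no
isotopy reverses the co-orientation of $F$, and $F$ is not parallel to another
component of $A$. By Theorem~\ref{thm:W}(b), the pieces of a cut are pairwise
non-isotopic.

Let $S$ be a reduced incompressible spanning surface with height function $f$. Let
$A^-$ and $A^+$ be the closures of $\{f\leq0\}$ and $\{f\geq1\}$. Their common
frontier $A$ contains exactly one lift of each component of $S$. If $A^+$ had a
compact component, then a region in it where $f$ is maximal would project to a
sink. Similarly $A^-$ has no compact component. Hence $A$ is a cut, which we call
\emph{the cut of} $(S,f)$. It satisfies $A^-\subset\tau A^-$.

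Reduced incompressible spanning surfaces exist: compress any spanning surface as
far as possible, and then repeatedly delete the frontier of a sink or a source.

Suppose that $E$ fibres over the circle with fibre $F_0$ in the class $\alpha$.
Then $\tE=F_0\times\R$ and every piece is parallel to a fibre, so every cut is
connected. By Theorem~\ref{thm:W}(a), every reduced incompressible spanning
surface is isotopic to $F_0$. Thus $K$ is a point and there is nothing to prove.
\emph{From now on we assume that $\alpha$ is not the class of a fibre.}

\begin{lemma}\label{lem:free}
A piece $F$ is not isotopic to $\tau^kF$ for any $k\neq0$.
\end{lemma}

\begin{proof}
Suppose it is. Let $C\supset F$ be a compact connected set separating the ends.
For large $m$ the surfaces $\tau^{-mk}F$ and $\tau^{mk}F$ lie on opposite sides of
$C$. By Theorem~\ref{thm:W}(b) they cobound a product, which contains $C$ and in
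which $F$ is a fibre. Since $C$ is arbitrarily large, $\pi_1F\to\pi_1\tE$ is onto.
Then $\pi_1\tE$ is finitely generated, and by Stallings' theorem \cite{St} the
class $\alpha$ is that of a fibre.
\end{proof}

\begin{prop}\label{prop:straight}
In each isotopy class of pieces one can choose a representative, called
\emph{straight}, so that $\tau$ preserves straightness and any two straight pieces
which can be isotoped apart are disjoint or equal.
\end{prop}

\begin{proof}
By Theorems~\ref{thm:JR} and~\ref{thm:W}, least area representatives of the
components of $\Sigma$ form a surface ambient isotopic to $\Sigma$. So we can
triangulate $E'$ in such a way that the components of $\Sigma$ have least area.

Given a piece $F$, choose a least area map properly homotopic to the projection
$F\to E'$. Lift the homotopy to $\tE'$, and call the resulting map $F_*$. For
large $n$, both $F$ and the image of $F_*$ project injectively to
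$\tE'/\langle\tau^n\rangle$. There $F$ does not bound a twisted $I$--bundle, since
such a bundle would lift to a compact region of $\tE'$ bounded by $F$.
Theorem~\ref{thm:JR}(b,c), applied in this finite cover, shows that $F_*$ is an
embedding disjoint from the preimage of $\Sigma$. By Theorem~\ref{thm:W}(a,c), it
lies in $\tE$ and is isotopic to $F$ there.

By Lemma~\ref{lem:free}, we can make this choice for one class in each
$\tau$--orbit and extend it equivariantly. The last assertion is
Theorem~\ref{thm:JR}(c), applied in a sufficiently large finite cyclic cover.
\end{proof}

The straight representatives of the pieces of a cut $A$ are pairwise disjoint. By
Theorem~\ref{thm:W}(d), their union $A_*$ is a cut isotopic to $A$. It depends
only on the isotopy class of $A$. We denote classes of cuts by $a,b,\ldots$, and
their \emph{straight} representatives by $A_*,B_*,\ldots$

\begin{defin}
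We write $a\leq b$ if $A^-\subset B^-$ for some $A\in a$ and $B\in b$. We write
$a+n$ for $\tau^na$.
\end{defin}

\begin{lemma}\label{lem:order}
If $a\leq b$, then $A_*^-\subset B_*^-$, and any piece of $A_*$ is disjoint from
or equal to any piece of $B_*$. In particular $\leq$ is a partial order.
\end{lemma}

\begin{proof}
After an ambient isotopy and a small push of $A$, we have
$A^-\subset\inter B_*^-$. The assertion about pieces follows from
Proposition~\ref{prop:straight}.

Let $F$ be a piece of $A$. If $F$ is isotopic to a piece of $B_*$, then
$F_*\subset B_*$. Otherwise $F_*$ is disjoint from $B_*$, and by
Theorem~\ref{thm:W}(c) it lies on the same side of $B_*$ as $F$. Hence
$A_*\subset B_*^-$. The set $\inter B_*^+$ is connected, misses $A_*$ and contains
a neighbourhood of the upper end. So it lies in $A_*^+$, as required.
\end{proof}

\section{The lattice of cuts}\label{sec:lattice}

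In this section we prove the following.

\begin{theorem}\label{thm:lattice}
Any two classes of cuts $a,b$ have a greatest lower bound $a\wedge b$ and a least
upper bound $a\vee b$. They satisfy
$$c(a\wedge b)+c(a\vee b)\leq c(a)+c(b).$$
\end{theorem}

We first show that compressing loses no order relations. Let $P$ be a rough cut
and let $x,y$ be classes of cuts. Write $x\prec P$ if $X^-\subset\inter P^-$ for
some $X\in x$. Write $P\prec y$ if $Y^+\subset\inter P^+$ for some $Y\in y$. Let
$\chi_-(P)$ be the sum of $\max(0,-\chi(F))$ over the components $F$ of $P$.

\begin{lemma}\label{lem:tighten}
For each rough cut $P$ there is a class of cuts $z$ with $c(z)\leq\chi_-(P)$, such
that $x\prec P$ implies $x\leq z$, and $P\prec y$ implies $z\leq y$.
\end{lemma}

\begin{proof}
We modify $P$ by two moves. Neither increases $\chi_-$, and we check that both
preserve the relations $x\prec P$. The relations $P\prec y$ are treated
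symmetrically.

If $P^-$ or $P^+$ has a compact component $V$, we transfer $V$ to the other side,
deleting its frontier from $P$. The two sides of a level are connected and
non-compact, so this does not change $\partial P$. If $X^-\subset\inter P^-$, then
$X^-$ misses $V$, being connected and non-compact. So the relation persists.

Otherwise $P^-$ and $P^+$ are connected. In particular no component of $P$ lies in
a ball. If $P$ is not a cut, we compress it along a disc $D$ with
$D\cap P=\partial D$. Suppose that $X^-\subset\inter P^-$, with $X$ transverse to
$D$. If $X$ meets $D$, take an innermost disc $D_0\subset D$ bounded by a curve of
$X\cap D$. This curve bounds a disc $D_1\subset X$, and the sphere $D_0\cup D_1$
bounds a ball. The sphere misses $P$, and hence so does the ball. Pushing $X$
across the ball reduces $X\cap D$ without touching $P$. So we can assume that $X$
misses $D$. As $\partial D$ lies outside $X^-$, so does $D$, and the relation
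persists after the compression.

A compression decreases the sum of $(2-\chi(F))^2$ over the components $F$ of $P$.
The first move does not increase this sum and decreases the number of components.
So the process ends with a cut. A cut has no sphere or disc components, so for it
$c=\chi_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $A\in a$ and $B\in b$ be transverse. We say that this pair \emph{displays} a
lower bound $x$ if $X^-\subset\inter(A^-\cap B^-)$ for some $X\in x$. It
\emph{displays} an upper bound $y$ if $Y^+\subset\inter(A^+\cap B^+)$ for some
$Y\in y$.

We claim that there are classes $z\leq a,b\leq z'$ with
$c(z)+c(z')\leq c(a)+c(b)$, such that $x\leq z$ for all displayed lower bounds $x$,
and $z'\leq y$ for all displayed upper bounds $y$.

We first simplify the pair. If $\partial A$ meets $\partial B$, then these
multicurves bound an innermost bigon, and we push $A$ across it. Once the
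boundaries are disjoint, we remove the curves of $A\cap B$ that are trivial in $A$
or (equivalently) in $B$, by pushing $A$ across balls, each bounded by a disc in
$A$ and an innermost disc in $B$. A cut disjoint from $A\cup B$ misses each such
bigon or ball, because its boundary curves are essential and it is incompressible.
So it can be kept away from the move, and all displayed bounds remain displayed.

Now let $P$ and $Q$ be the frontiers of $P^-=A^-\cap B^-$ and $Q^+=A^+\cap B^+$,
with corners rounded. Over a component of $\partial E$, either one of
$\partial A,\partial B$ lies entirely below the other, or their curves come in
parallel pairs and each of $P,Q$ takes one curve from each pair. Hence $P$ and $Q$
are rough cuts. Together they are assembled, along circles, from the components of
$A\setminus B$ and $B\setminus A$, none of which is a disc or a sphere. Therefore
$$\chi_-(P)+\chi_-(Q)=-\chi(P)-\chi(Q)=c(a)+c(b).$$
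We have $P\prec a,b$ and $a,b\prec Q$. We also have $x\prec P$ and $Q\prec y$ for
all displayed bounds. Applying Lemma~\ref{lem:tighten} to $P$ and $Q$ proves the
claim.

To construct $a\wedge b$, push $A_*$ and $B_*$ slightly upwards to transverse cuts
$A,B$. By Lemma~\ref{lem:order}, this pair displays \emph{every} common lower
bound $x$ of $a$ and $b$, by means of $X_*$. So the class $z$ from the claim is
the greatest lower bound. Pushing downwards gives $a\vee b$ in the same way.

Finally, push the straight representative of $a\wedge b$ slightly downwards and
that of $a\vee b$ slightly upwards. Then any sufficiently small transverse
perturbation of $A_*,B_*$ displays both of them. For this pair the claim gives
$z=a\wedge b$ and $z'=a\vee b$, and the inequality follows.
\end{proof}

\section{Spanning surfaces as cuts}\label{sec:spanning}

Let $\LL$ be the set of classes of cuts $a$ with $a\leq a+1$. Since $a\mapsto a+1$
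is a lattice automorphism, $\LL$ is closed under $\wedge$ and $\vee$. Let
$\mathcal X$ be the flag complex with vertex set $\LL/\Z$, in which two vertices
are adjacent if they have lifts $a,b\in\LL$ with $a<b<a+1$. The orbits of $a$ and
$b$ then interleave. Thus the lifts of the vertices of any simplex form a chain.
We will identify $\mathcal X$ with $\hIS$.

Apply Lemma~\ref{lem:order} to the chain of lifts of a simplex of $\mathcal X$.
The pieces of all its straight cuts are pairwise disjoint or equal. Equal pieces
have the same co-orientation, since the lower sides of the cuts are nested. The
chain is $\tau$--invariant, so these pieces project to embedded oriented surfaces
in $E$ which are pairwise disjoint or equal. We call the projections
\emph{straight components}. An isotopy in $E$ between two straight components
lifts to an isotopy between straight pieces. Hence isotopic straight components
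coincide.

For $a\in\LL$ define, away from the translates of $A_*$,
$$f_a(x)=\min\{n\mid x\in\tau^nA_*^-\}.$$
Then $f_a\circ\tau=f_a+1$, and $a\leq b$ if and only if $f_a\geq f_b$. Across a
lift of a straight component, $f_a$ jumps by the number of pieces of $A_*$ which
project onto that component. Take this many parallel copies of each straight
component. We obtain an incompressible spanning surface $S_a$ whose cut lies in
the class $a$, and $c(S_a)=c(a)$. The surface $S_a$ is reduced, since a sink or a
source would lift to a compact component of one side of its cut.

\begin{prop}\label{prop:dictionary}
The map $a\mapsto[S_a]$ induces an isomorphism $\mathcal X\to\hIS$.
\end{prop}

\begin{proof}
The class of the cut $A$ of $(S,f)$ lies in $\LL$, and modulo $\Z$ it depends only
on the isotopy class of $S$. To get a bijection on vertices we must show that
$A\in a$ implies that $S$ is isotopic to $S_a$.

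The components of $S$, of $A$, of $A_*$ and of $S_a$ are in natural bijection.
Corresponding components of $S$ and $S_a$ are properly homotopic, and hence
isotopic. By Lemma~\ref{lem:free}, such an isotopy lifts to one from a piece $F$
of $A$ to $F_*$ itself. No isotopy reverses the co-orientation of a piece, so
orientations are preserved. By Theorem~\ref{thm:W}(b), mutually isotopic
components of $S$ form a stack of parallel copies, and these are coherently
oriented because $S$ is reduced. Theorem~\ref{thm:W}(d) now gives an isotopy from
$S$ to $S_a$.

If $d(S,R)\leq1$, then $g\leq f\leq g+1$ for suitable height functions. So the
cuts of $(S,f)$ and $(R,g)$ have classes $a\leq b\leq a+1$. Conversely, if
$a\leq b\leq a+1$, then $f_a-f_b$ takes values in $\{0,1\}$. The multiplicities of
a straight component in $S_a$ and $S_b$ thus differ by at most one. Placing the
smaller stack of copies as a part of the larger one gives $d(S_a,S_b)\leq1$.
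\end{proof}

\begin{lemma}\label{lem:height}
There is a constant $C$ such that for each $a\in\LL$ every chain of $\LL$ in the
interval $[a,a+1]$ has at most $C$ elements.
\end{lemma}

\begin{proof}
Let $a\leq a_0<\dots<a_k\leq a+1$. The straight components of the $a_i$ form a
system $Z$ of disjoint surfaces which are essential and pairwise non-parallel in
$E'$. By Haken's finiteness theorem \cite[Chapter~III]{J}, their number is at most
a constant $h=h(E')$. The functions $f_{a_0}-f_{a_i}$ descend to $E$, where they
are the indicator functions of strictly increasing unions of components of
$E\setminus Z$. Hence $k\leq h+1$.
\end{proof}

\section{Projection map}\label{sec:projection}

This section and the next use only the following properties.
\begin{enumerate}[(L1)]
\item $\LL$ is a non-empty lattice with an automorphism $a\mapsto a+1>a$, and for
all $a,b$ there is $n$ with $a\leq b+n$.
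\item Chains in the intervals $[a,a+1]$ have at most $C$ elements.
\item The function $c\colon\LL\to\Z_{\geq0}$ satisfies $c(a+1)=c(a)$ and
$c(a\wedge b)+c(a\vee b)\leq c(a)+c(b)$.
\end{enumerate}
In (L1), strictness follows from Lemma~\ref{lem:free}, and $n$ exists since cuts
are compact. By (L2), every set of pairwise adjacent vertices of $\mathcal X$ is
finite. Let $d$ denote the path metric on the $1$--skeleton of $\mathcal X$, and
let $N(\rho)$ consist of a vertex $\rho$ and its neighbours. A \emph{minimiser} is
a vertex with $c=\ell_0$.

\begin{defin}
Fix a vertex $\sigma$ and a lift $s\in\LL$ of $\sigma$. For a vertex $\rho$, let
$\hat\rho$ be its greatest lift satisfying $\hat\rho\leq s$. The \emph{projection}
$\pi_\sigma(\rho)$ is the vertex represented by $(\hat\rho+1)\wedge s$.
\end{defin}

The element $(\hat\rho+1)\wedge s$ lies between $\hat\rho$ and $\hat\rho+1$, so
$\pi_\sigma(\rho)\in N(\rho)$. It is at most $s$. It is not at most $s-1$, since
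$\hat\rho$ is not. Thus it is the distinguished lift of $\pi_\sigma(\rho)$.

\begin{lemma}\label{lem:projection}
Let $\sigma,\rho$ be vertices and put $\pi=\pi_\sigma(\rho)$.
\begin{enumerate}[(i)]
\item $d(\sigma,\rho)$ is the least $n$ with $s-n\leq\hat\rho$. If
$\rho\neq\sigma$, then $d(\sigma,\pi)=d(\sigma,\rho)-1$.
\item If $\rho'$ is adjacent to $\rho$, then either $\hat\rho'<\hat\rho$ and
$d(\sigma,\rho')\geq d(\sigma,\rho)$, or $\hat\rho<\hat\rho'$ and
$\rho'\in N(\pi)$.
\item If $\sigma$ is a minimiser, then $c(\pi)\leq c(\rho)$.
\item Every ball containing $\sigma$ and $\rho$ contains $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A path of length $n$ from $\sigma$ to $\rho$ gives a lift $r$ of $\rho$ with
$s-n\leq r\leq s$, and $r\leq\hat\rho$. Conversely, if $s-n\leq\hat\rho$ with
$n\geq1$, then $s-n+1\leq\hat\pi$. So $n$ projections lead from $\rho$ to
$\sigma$.

(ii) All lifts of $\rho$ and $\rho'$ are comparable. If $\hat\rho'<\hat\rho$, we
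apply (i). Suppose that $\hat\rho<\hat\rho'$. We cannot have
$\hat\rho+1\leq\hat\rho'$, since $\hat\rho'\leq s$. Thus $\hat\rho'<\hat\rho+1$,
and
$$\hat\rho'\leq(\hat\rho+1)\wedge s\leq\hat\rho+1\leq\hat\rho'+1.$$

(iii) By (L3) we have
$c(\pi)\leq c(\rho)+c(\sigma)-c((\hat\rho+1)\vee s)\leq c(\rho)$.

(iv) By (i), the lifts of the vertices of the ball of radius $n$ about a vertex
$[o]$ form the union of the intervals $[o+k-n,o+k]$ over $k\in\Z$. The meet of
elements of the $k$th and $k'$th intervals, where $k\leq k'$, lies in the $k$th.
\end{proof}

\begin{rem}\label{rem:distance}
The metric $d$ is the Kakimizu distance, as in \cite[Proposition~3.1]{K}. Indeed,
the Kakimizu distance satisfies the triangle inequality, so it is at most $d$.
Conversely, $d(S,R)\leq n$ gives lifts with $s-n\leq r\leq s$, and
Lemma~\ref{lem:projection}(i) applies.
\end{rem}

\begin{lemma}\label{lem:chains}
Chains in $[s-n,s]$ have at most $C^n$ elements.
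\end{lemma}

\begin{proof}
For $n\geq1$, the map $x\mapsto(x+1)\wedge s$ preserves the order and sends
$[s-n,s]$ into $[s-n+1,s]$. The preimage of $y$ lies in $[y-1,y]$. The lemma
follows from (L2) by induction.
\end{proof}

\section{Contractibility of fixed-point sets}\label{sec:fixed}

In this section we prove the following. We do not assume that the group respects
the order on $\LL$.

\begin{theorem}\label{thm:abstract}
Let $G$ act on $\mathcal X$ by simplicial automorphisms preserving $c$, with a
bounded vertex orbit $O$. Then $\Fix_G(\mathcal X_\ell)$ is non-empty and
contractible for all $\ell\geq\ell_0$.
\end{theorem}

Let $B_n$ be the full subcomplex of $\mathcal X_\ell$ on the vertices which are
within distance $n$ of every vertex of $O$. These subcomplexes are bounded and
$G$--invariant, and they exhaust $\mathcal X_\ell$. Every compact subset of
$\Fix_G(\mathcal X_\ell)$ lies in one of them. By Whitehead's theorem it suffices
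to prove the following.

\begin{prop}
If $B=B_n$ contains a minimiser, then $B$ is $G$--equivariantly homotopy
equivalent to a point.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:projection}(iii,iv), the vertex set of $B$ is preserved by
$\pi_\sigma$ for every minimiser $\sigma\in B$. Call a $G$--invariant full
subcomplex $Y\subset B$ \emph{good} if
\begin{itemize}
\item $Y$ is a $G$--equivariant deformation retract of $B$, and
\item there is a simplicial retraction $r\colon B\to Y$, not necessarily
equivariant, with $c(r(v))\leq c(v)$ for all vertices $v$.
\end{itemize}
The complex $B$ is good, and every good $Y$ contains a minimiser. Let $D(Y)$ be
the maximum of $d(\sigma,\rho)$ over minimisers $\sigma\in Y$ and vertices
$\rho\in Y$. Let $m(Y)$ be the maximal length $m$ of a chain
\begin{equation}\label{eq:chain}
\hat\rho_1<\dots<\hat\rho_m,
\end{equation}
where the lifts are taken with respect to a minimiser $\sigma\in Y$, and all
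$\rho_i\in Y$ are at distance $D(Y)$ from $\sigma$. It is finite by
Lemma~\ref{lem:chains}.

Choose a good $Y$ for which $(D(Y),m(Y))$ is lexicographically minimal. If
$D(Y)\leq1$, then the minimisers in $Y$ span a $G$--invariant simplex, and its
union with any simplex of $Y$ spans a simplex. The straight-line homotopy then
contracts $Y$ equivariantly to the barycentre of this simplex, and we are done.
Suppose therefore that $D=D(Y)\geq2$.

\medskip
Put $N_Y(v)=N(v)\cap Y$. For vertices $v,w$ of $Y$ write
$$v\sqsubseteq w\quad\text{if}\quad N_Y(v)\subset N_Y(w)\ \text{ and }\
c(w)\leq c(v).$$
This is a $G$--invariant preorder. It has the following property:
\begin{equation}\label{eq:dom}
v'\in N_Y(v),\quad v\sqsubseteq w,\quad v'\sqsubseteq w'
\quad\Longrightarrow\quad w'\in N_Y(w).
\end{equation}
Indeed, $v'\in N_Y(w)$, so $w\in N_Y(v')\subset N_Y(w')$. Taking $v=v'$ shows that
the vertices above $v$ are pairwise adjacent, and so finite in number. Hence each
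vertex lies below a maximal one. Let $W$ be the full subcomplex of $Y$ on the
maximal vertices.

We first check that $W$ is good. For $v\in W$ put $\Delta_v=\{v\}$. For other $v$
let $\Delta_v$ be the set of maximal vertices above $v$. By \eqref{eq:dom}, for
each simplex $\kappa$ of $Y$ the set $\kappa\cup\bigcup_{v\in\kappa}\Delta_v$
spans a simplex. So sending $v$ to the barycentre of $\Delta_v$ extends affinely
to an equivariant retraction $Y\to W$, which is joined to the identity by the
straight-line homotopy. Sending $v$ instead to any one vertex of $\Delta_v$ gives
a simplicial retraction $Y\to W$ which does not increase $c$.

\medskip
Next, consider a chain \eqref{eq:chain} in $Y$ of length $m(Y)$, with respect to a
minimiser $\sigma\in Y$. We show that $\rho=\rho_1$ does not lie in $W$. Put
$\pi=\pi_\sigma(\rho)\in B$.

Let $\rho'\in Y$ be adjacent to $\rho$. If $\hat\rho'<\hat\rho$, then
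$d(\sigma,\rho')=D$ by Lemma~\ref{lem:projection}(ii), and the chain could be
extended. So the other alternative of that lemma holds, and $\rho'\in N(\pi)$.
Thus $N_Y(\rho)\subset N(\pi)$. Applying $r$ gives
$N_Y(\rho)\subset N_Y(r(\pi))$. Since $c(r(\pi))\leq c(\pi)\leq c(\rho)$, we have
$\rho\sqsubseteq r(\pi)$.

Iterated projections join $\pi'=\pi_\sigma(\pi)$ to $\sigma$ by a path in $B$ of
length $D-2$. Applying $r$ to this path gives $d(\sigma,r(\pi'))\leq D-2$. So
$r(\pi')$ lies in $N_Y(r(\pi))$ but not in $N_Y(\rho)$. Hence $\rho$ is not
maximal.

\medskip
It follows that either $D(W)<D$, or $D(W)=D$ and $m(W)<m(Y)$. This contradicts the
choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\hIS_\ell$]
If $G$ is bounded, apply Theorem~\ref{thm:abstract},
Proposition~\ref{prop:dictionary} and Remark~\ref{rem:distance}. If $G$ fixes a
point, then it preserves a simplex. So it has a finite vertex orbit and is
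bounded. This last argument applies to every $K$.
\end{proof}

\section{Closed components and disjointness}\label{sec:closed}

In this section we assume $(*)$. Deleting the closed components of a spanning
surface then leaves a spanning surface, and for incompressible surfaces it does
not increase $c$. The vertices of a simplex of $IS$ have straight components which
are disjoint or equal, so taking parallel copies shows that $IS$ is a subcomplex
of $\dIS$.

\begin{prop}\label{prop:retract}
For $\ell\geq\ell_0$, the complex $IS_\ell$ is a $\Mod$--equivariant retract of
$\hIS_\ell$, and a $\Mod$--equivariant deformation retract of $\dIS_\ell$.
\end{prop}

This completes the proof of Theorem~\ref{thm:main}. Indeed, for bounded $G$ the
space $\Fix_G(IS_\ell)$ is then a retract of the contractible space
$\Fix_G(\hIS_\ell)$, and it is a deformation retract of $\Fix_G(\dIS_\ell)$.

For a vertex $\sigma$, let $w(\sigma)$ be the formal sum of the isotopy classes of
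its oriented components. Extend $w$ and $c$ affinely over the simplices of $\hIS$
and of $\dIS$. The map $w$ is equivariant, and $c(x)$ is a linear function of
$w(x)$ with non-negative coefficients.

We represent the classes occurring in $w(x)$ by straight components. These are
pairwise disjoint. For $x\in\hIS$ we saw this in Section~\ref{sec:spanning}. For
$x\in\dIS$ it follows from Proposition~\ref{prop:straight}, since all their lifts
can be isotoped apart and their orientations are determined by $\gamma$.

\begin{lemma}\label{lem:injective}
The map $w$ is injective on $\hIS$.
\end{lemma}

\begin{proof}
Let $x=\sum t_i[a_i]$, where $a_0<\dots<a_k<a_0+1$ and $t_i>0$. The jumps of the
function $f_x=\sum t_if_{a_i}$ are the coefficients of $w(x)$. So $w(x)$
determines $f_x$ up to an additive constant. The differences $f_{a_0}-f_{a_i}$ are
the indicator functions of an increasing sequence of sets. It follows that for
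$u\in[0,1)$ we have
$$\lfloor f_x+u\rfloor=f_{a_i}\quad\text{exactly when}\quad
t_{i+1}+\dots+t_k\leq u<t_i+\dots+t_k.$$
Thus, as $u$ runs over any interval of length $1$, the function
$\lfloor f_x+u\rfloor$ represents the vertex $[a_i]$ on a set of measure $t_i$.
This recovers $x$.
\end{proof}

Let $w^\partial(x)$ be obtained from $w(x)$ by erasing the closed components. Let
$\Delta(x)$ be the set of vertices of $IS$ all of whose components occur in
$w^\partial(x)$. It is finite, and it spans a simplex of $\dIS$.

\begin{lemma}\label{lem:beta}
For each $x$ in $\hIS$ or in $\dIS$ there is a unique point $\beta(x)\in IS$ with
$w(\beta(x))=w^\partial(x)$. It lies in the simplex spanned by $\Delta(x)$. The
map $\beta$ is continuous and equivariant, it fixes $IS$ pointwise, and
$c\circ\beta\leq c$.
\end{lemma}

\begin{proof}
Write $x=\sum t_i\sigma_i$. By $(*)$, the straight components of $\sigma_i$ which
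have boundary form a spanning surface. Let $g_i$ be its height function, and put
$g=\sum t_ig_i$. The jumps of $g$ are the coefficients of $w^\partial(x)$.

For $u\in[0,1)$, the function $g^u=\lfloor g+u\rfloor$ satisfies
$g^u\circ\tau=g^u+1$. Its jumps define a non-negative integer combination $S^u$ of
the components occurring in $w^\partial(x)$, and $S^u$ represents $\alpha$. Each
boundary curve of each of these components is isotopic to a curve of $\gamma$,
with the same orientation. The curves of $\gamma$ are linearly independent in
$H_1(\partial E)$, so each appears exactly once in $\partial S^u$. Hence $S^u$ is
an incompressible spanning surface without closed components, and
$[S^u]\in\Delta(x)$.

For $u\leq u'$ we have $g^u\leq g^{u'}\leq g^u+1$. So the classes $[S^u]$ span a
simplex of $IS$. Give each of its vertices the measure of the corresponding set of
parameters $u$, and call the resulting point $\beta(x)$. The identity
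$\int_0^1g^u\,du=g$ shows that $w(\beta(x))=w^\partial(x)$.

Uniqueness follows from Lemma~\ref{lem:injective}. It implies that $\beta$ is
equivariant and fixes $IS$. Erasing components does not increase $c$. Finally,
$\beta$ maps each closed simplex into a finite subcomplex of $IS$. On that
subcomplex $w$ is a homeomorphism onto its image, and $w\circ\beta=w^\partial$ is
affine on the simplex. So $\beta$ is continuous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
If a point $y\in\dIS$ has $c(y)\leq\ell$, then some vertex with $c\leq\ell$ has a
positive barycentric coordinate in $y$. Delete the coordinates of the vertices
with $c>\ell$ and rescale the others. This defines an equivariant retraction $\nu$
of $\{c\leq\ell\}$ onto $\dIS_\ell$, which sends points of $IS$ to $IS_\ell$. Then
$\nu\circ\beta$ is an equivariant retraction of $\hIS_\ell$ onto $IS_\ell$.

Now let $x\in\dIS_\ell$. Both $x$ and $\beta(x)$ lie in the simplex spanned by
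$\Delta(x)$, and they have the same image under $w$. So $c$ is constant on the
segment between them. Therefore
$$(x,t)\mapsto\nu\big((1-t)x+t\beta(x)\big)$$
is an equivariant deformation retraction of $\dIS_\ell$ onto $IS_\ell$.
\end{proof}

\begin{rem}\label{rem:example}
Hypothesis $(*)$ cannot be omitted from the statements about $IS$ and $\dIS$. Let
$E=\Theta\times S^1$, where $\Theta$ is a torus with two boundary components. Let
$\alpha=[\lambda\times S^1]$ and $\gamma=\partial\lambda\times S^1$, for an arc
$\lambda$ joining the two components. The incompressible spanning surfaces without
closed components are the vertical annuli over arcs homologous to $\lambda$. There
are infinitely many classes of such arcs, as one sees by twisting along a
separating curve. Two disjoint ones cut $\Theta$ into two parts, one of which is a
disc, so they are isotopic. Thus $IS$ and $\dIS$ are infinite and discrete,
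whereas $\hIS$ is contractible.
\end{rem}

\end{document}
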